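\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bach}{\mathfrak{B}}
\newcommand{\Hes}{\operatorname{Hes}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Classification of Bach-flat isotropic solitons]{The local classification of four-dimensional Bach-flat isotropic gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25, 53C50, 53E20}
\keywords{Gradient Ricci soliton, Bach tensor, Walker metric, conformally Einstein metric}

\begin{abstract}
We determine the local structure of four-dimensional Bach-flat gradient Ricci solitons with null gradient, in Lorentzian and in neutral signature. We also construct shrinking, steady and expanding Bach-flat gradient Ricci solitons in both signatures that are nowhere conformally Einstein and nowhere half conformally flat.
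\end{abstract}

\maketitle

\section{Introduction}

A \emph{gradient Ricci soliton} is a triple $(M,g,f)$, consisting of a pseudo-Riemannian manifold and a smooth function on it, such that
\begin{equation}\label{eq:soliton}
\Hes_f+\rho=\lambda\,g
\end{equation}
for a constant $\lambda$, where $\rho$ denotes the Ricci tensor. The soliton is shrinking, steady or expanding according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. It is \emph{isotropic} if $\nabla f$ is null and nowhere zero, and \emph{non-isotropic} if $\|\nabla f\|^2$ is nowhere zero. In this paper $M$ is always four-dimensional.

The Bach tensor vanishes for conformally Einstein metrics and for half conformally flat ones. We call a Bach-flat manifold \emph{strictly Bach-flat} if none of its non-empty open subsets belongs to either class. In Riemannian signature, Bach-flatness is a strong condition on a complete soliton. A complete Bach-flat shrinking soliton is Einstein or locally conformally flat \cite{CC}, and there is a similar result for steady solitons under curvature assumptions \cite{CCCMM}.

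In indefinite signature, isotropic solitons have been classified under hypotheses stronger than Bach-flatness. The locally conformally flat Lorentzian ones are plane waves \cite{BGG}. Brozos-V\'azquez and Garc\'ia-R\'io \cite{BG} proved that the self-dual ones of neutral signature are deformed Riemannian extensions of affine surfaces. Calvi\~no-Louzao, Garc\'ia-R\'io, Guti\'errez-Rodr\'iguez and V\'azquez-Lorenzo \cite{CGGV} then found strictly Bach-flat solitons on the cotangent bundles of affine surfaces carrying a parallel nilpotent endomorphism. Their examples are steady, isotropic and of neutral signature. The underlying surfaces were studied in \cite{CGGGV1}, and the construction of Bach-flat metrics was extended to non-parallel endomorphisms in \cite{CGGGV2}. In these three papers the form of the metric is prescribed in advance.

Our aim is to replace the construction of \cite{CGGV} by a classification, with no assumption on the form of the metric or on its signature.

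The main result is Theorem \ref{th:main}. It shows that every Bach-flat isotropic gradient Ricci soliton is steady and, near each point of an open dense set, belongs to one of three explicit families. In the first family $\nabla f$ is recurrent. This is the only family in Lorentzian signature, where the description holds near every point. The second family has a Ricci tensor of rank two and a non-recurrent gradient. The third consists of self-dual solitons from \cite{BG}. The essential step is Theorem \ref{th:nilpotent}: the Ricci operator has square zero, and this forces the existence of a parallel null distribution.

Theorem \ref{th:strict} attaches a one-form $\zeta$ to the solitons of the first two families and shows that they are strictly Bach-flat wherever $\|\zeta\|^2\neq0$. The solitons of \cite{CGGV} lie in the part of the first family where $\|\zeta\|^2=0$. We obtain three kinds of strictly Bach-flat gradient Ricci solitons of which we know no earlier instance: Lorentzian ones, a geodesically complete one (Proposition \ref{prop:complete}), and shrinking and expanding ones (Theorem \ref{th:nonisotropic}). The last are necessarily non-isotropic. We do not classify the non-isotropic solitons.

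The Lorentzian metrics that occur belong to Kundt's class of plane-fronted waves \cite{Kundt}. The Ricci-flat counterpart of our first family goes back to Kerr and Goldberg \cite{KG}, and the coordinate change we use for it is of the kind studied by Galaev and Leistner \cite{GL}. Non-Einstein Kundt metrics are a known source of solutions of quadratic gravity \cite{MP,PPPS}. They also arise for isotropic solutions of a different weighted Einstein equation \cite{BM}.

Section \ref{se:prelim} collects the curvature formulas we need. Section \ref{se:ricci} deals with the Ricci operator, and the classification is proved in Section \ref{se:local}. Conformal properties are discussed in Section \ref{se:conformal}, and Section \ref{se:examples} contains the examples.

\section{Preliminaries}\label{se:prelim}

Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R(X,Y,Z,U)=g(R(X,Y)Z,U)$ and $\rho_{ij}=g^{kl}R_{kijl}$. Lorentzian metrics have signature $(-+++)$. We write $\tau$ for the scalar curvature, $W$ for the Weyl tensor and $R[\rho]_{ij}=R_{kijl}\rho^{kl}$. Juxtaposition of one-forms is the symmetric product. Coordinate subscripts on functions denote partial derivatives.

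The Bach tensor $\bach_{ij}=\nabla^k\nabla^lW_{kijl}+\frac12\rho^{kl}W_{kijl}$ has the standard expression
\begin{equation}\label{eq:bach}
2\bach=\left(\Delta\rho+2R[\rho]-\tfrac13\Hes_\tau-\tfrac23\tau\rho\right)^\circ,
\end{equation}
where $(\,\cdot\,)^\circ$ is the trace-free part. For a positive function $\varphi$, the Ricci tensor of $\varphi^{-2}g$ is
\begin{equation}\label{eq:conf-ricci}
\rho+2\varphi^{-1}\Hes_\varphi+(\varphi^{-1}\Delta\varphi-3\varphi^{-2}\|\nabla\varphi\|^2)\,g .
\end{equation}
Thus $\varphi^{-2}g$ is Einstein if and only if, for some function $\kappa$,
\begin{equation}\label{eq:CE}
2\Hes_\varphi+\varphi\,\rho=\kappa\,g .
\end{equation}
In Lorentzian signature the two halves $W^\pm$ are complex conjugate, so half conformal flatness means $W=0$.

\subsection{Walker metrics}
A metric with a parallel field $\mathcal D$ of null planes has the local form \cite{Walker}
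\begin{equation}\label{eq:walker}
g=2\,du\,dv+2\,dw\,dy+A\,du^2+2C\,du\,dw+B\,dw^2,
\end{equation}
with $\mathcal D=\spn\{\partial_v,\partial_y\}$. Any coordinates on the local leaf space $\Sigma$ of $\mathcal D$ may serve as $(u,w)$, because the form \eqref{eq:walker} is preserved when $(v,y)$ transform as fibre coordinates of $T^*\Sigma$. Functions of $(u,w)$ alone are called \emph{basic}.

Put $\mathcal Q=A\partial_v^2+2C\partial_v\partial_y+B\partial_y^2$. One has $\rho(\mathcal D,\mathcal D)=0$ and, for $X\in\mathcal D$ (see \cite{book}),
\begin{equation}\label{eq:walker-ricci}
\begin{aligned}
&2\rho(\partial_u,X)=X(A_v+C_y),\qquad 2\rho(\partial_w,X)=X(C_v+B_y),\\
&2\rho_{uu}=\mathcal QA+2C_{uy}-2A_{wy}+C_y(A_v-C_y)+A_y(B_y-C_v),\\
&2\rho_{uw}=\mathcal QC+(A_v-C_y)_w+(B_y-C_v)_u+C_vC_y-A_yB_v,\\
&2\rho_{ww}=\mathcal QB+2C_{vw}-2B_{uv}+B_v(A_v-C_y)+C_v(B_y-C_v).
\end{aligned}
\end{equation}

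Suppose that $A$, $B$, $C$ are affine in $(v,y)$, and set $(x^1,x^2,y_1,y_2)=(u,w,v,y)$. Then $g$ is the \emph{deformed Riemannian extension}
\[
g_{D,\Phi}=2\,dx^idy_i+(\Phi_{ij}-2y_k\Gamma_{ij}^k)\,dx^idx^j
\]
of a torsion-free connection $D$ on $\Sigma$ by a symmetric tensor $\Phi$. Such a metric is self-dual. If $\pi\colon T^*\Sigma\to\Sigma$ is the projection, then $f=h\circ\pi$ solves \eqref{eq:soliton} if and only if $\lambda=0$ and
\begin{equation}\label{eq:affine}
\Hes^D_h+2\rho^D_{sym}=0 .
\end{equation}
Both facts can be found in \cite{BG}.

We also use metrics with a parallel null line field,
\begin{equation}\label{eq:line}
g=2\,du\,(dv+\omega)+A\,du^2+g_{(u)} .
\end{equation}
Here $g_{(u)}$ and $\omega$ are a metric and a one-form on a surface with coordinates $(x,y)$, both depending on the parameter $u$, and $A=A(u,v,x,y)$. Indices $i,j$ refer to the surface. We write
\[
g_0=dx^2+\eps\,dy^2,\qquad \Delta_0=\partial_x^2+\eps\,\partial_y^2,
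\]
with $\eps=1$ in Lorentzian signature and $\eps=-1$ in neutral signature. The following formulas are obtained by direct calculation in either signature (cf.\ \cite{GL}). One always has
\begin{equation}\label{eq:line-1}
\rho(\partial_v,\cdot)=\tfrac12A_{vv}\,du,\qquad \rho_{ij}=\rho^{g_{(u)}}_{ij}.
\end{equation}
If $g_{(u)}=g_0$, $A_{vv}=0$ and $d\omega=F\,dx\wedge dy$ for fixed $u$, then
\begin{equation}\label{eq:line-2}
2\rho_{ux}=A_{vx}+\eps F_y,\qquad 2\rho_{uy}=A_{vy}-F_x .
\end{equation}
If $\omega=0$ and $g_{(u)}=e^\phi g_0$, then
\begin{equation}\label{eq:line-3}
\begin{aligned}
&2\rho_{ij}=-(\Delta_0\phi)(g_0)_{ij},\qquad 2\rho_{ui}=\partial_i(A_v-\phi_u),\\
&2\rho_{uu}=AA_{vv}-e^{-\phi}\Delta_0A-2\phi_{uu}-\phi_u^2-A_v\phi_u .
\end{aligned}
\end{equation}
In this last situation let $\eps=-1$, $n=\partial_u-\frac12A\partial_v$ and $X_\pm=\partial_x\pm\partial_y$. The planes $n\wedge X_\pm$ are totally null and of opposite duality, and
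\begin{equation}\label{eq:half}
W(n,X_\pm,X_\pm,n)=R(n,X_\pm,X_\pm,n)=-\tfrac12\{X_\pm^2A-(X_\pm\phi)(X_\pm A)\}.
\end{equation}
Hence $W^+\neq0$ and $W^-\neq0$ wherever both of these functions are non-zero.

\subsection{Gradient Ricci solitons}
Let $H$ denote both $\Hes_f$ and the endomorphism $X\mapsto\nabla_X\nabla f$. A gradient Ricci soliton satisfies
\begin{equation}\label{eq:identities}
\begin{gathered}
d\tau=2\rho(\nabla f,\cdot),\qquad R(X,Y)\nabla f=(\nabla_XH)Y-(\nabla_YH)X,\\
\Delta\rho+2R[\rho]=\nabla_{\nabla f}\rho+2\lambda\rho
\end{gathered}
\end{equation}
(see for instance \cite{PW}; the proofs do not depend on the signature). Therefore \eqref{eq:bach} becomes
\begin{equation}\label{eq:bach-soliton}
2\bach=\left(\nabla_{\nabla f}\rho+(2\lambda-\tfrac23\tau)\rho-\tfrac13\Hes_\tau\right)^\circ .
\end{equation}

\section{The Ricci operator of Bach-flat isotropic solitons}\label{se:ricci}

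For an isotropic soliton, Bach-flatness is a first order condition on the Ricci tensor.

\begin{proposition}\label{prop:bach}
An isotropic gradient Ricci soliton is Bach-flat if and only if $\lambda=0$, $\tau=0$ and $\nabla_{\nabla f}H=0$.
\end{proposition}

\begin{proof}
Differentiating $\|\nabla f\|^2=0$ gives $H\nabla f=0$, and hence also $(\nabla_{\nabla f}H)\nabla f=0$. By \eqref{eq:identities}, $d\tau=2\lambda\,df$, so $\Hes_\tau=2\lambda H$. In particular $t=\tr H=4\lambda-\tau$ is constant along $\nabla f$. Substituting $\rho=\lambda g-H$ in \eqref{eq:bach-soliton}, we find
\[
2\bach=-\nabla_{\nabla f}H-\tfrac23\,tH+\tfrac16\,t^2g .
\]
Thus $12\,\bach(\nabla f,\cdot)=t^2df$. If $\bach=0$, then $t=0$ and $\nabla_{\nabla f}H=0$. Moreover $\tau=4\lambda$ is constant, so $d\tau=2\lambda\,df$ gives $\lambda=0$. The converse follows from the same formula.
\end{proof}

Pointwise, these conditions still allow the Ricci operator to be a single nilpotent Jordan block of size four. The next result shows that only blocks of size at most two occur. It was proved in \cite{BG} for self-dual solitons, where it follows algebraically from $W^-=0$. Here we have to prolong the structure equations in a null frame, in the manner of Newman and Penrose \cite{NP}.

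\begin{theorem}\label{th:nilpotent}
The Ricci operator of a Bach-flat isotropic gradient Ricci soliton has square zero.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:bach} we have $\rho=-H$, $\tr H=0$ and $\nabla_{\nabla f}H=0$. Since $(\nabla_XH)\nabla f=-H^2X$, it follows from \eqref{eq:identities} that
\begin{equation}\label{eq:jacobi}
R(\nabla f,X)\nabla f=H^2X,\qquad \tr H^2=-\rho(\nabla f,\nabla f)=0 .
\end{equation}
Assume that $H^2\neq0$ on some open set.

\smallskip
\emph{Step 1. An adapted frame.}
Choose a local frame $e_1=\nabla f,e_2,e_3,e_4$ whose only non-zero products are $g(e_1,e_4)=g(e_2,e_3)=1$. In Lorentzian signature $e_2$ and $e_3$ are complex, and we work in the complexified tangent bundle. Since $\nabla_{e_1}e_1=0$, the frame may be taken parallel along $e_1$. The components $H_{ij}$ are then constant along $e_1$. Let $\{\theta^i\}$ be the dual coframe, so that $\theta^4=df$.

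We have $H_{1j}=0$, and the conditions $\tr H=\tr H^2=0$ read $H_{23}=0$ and $H_{22}H_{33}=0$. After shrinking the open set and possibly interchanging $e_2$ and $e_3$, we may assume that $H_{22}=0$. Then $H_{24}\ne0$, for otherwise the image of $H$ would lie in the null plane $\spn\{e_1,e_2\}$ and $H^2$ would vanish. Rescale $e_2$ and $e_3$ so that $H_{24}=1$; the frame remains parallel along $e_1$. With $a=H_{33}$, $b=H_{34}$ and $c=H_{44}$,
\[
He_1=0,\quad He_2=e_1,\quad He_3=be_1+ae_2,\quad He_4=ce_1+be_2+e_3 .
\]
We shall prove that $a=b=0$. The image of $H$ then lies in the null plane $\spn\{e_1,e_3\}$, which is the desired contradiction.

\smallskip
\emph{Step 2. The structure equations.}
Write
\[
\nabla e_1=\alpha e_1+\beta e_2+\gamma e_3,\quad
\nabla e_2=\nu e_1+\mu e_2-\gamma e_4,\quad
\nabla e_3=\sigma e_1-\mu e_3-\beta e_4 .
\]
In any null frame the curvature forms $\Omega_{ij}=R(\cdot,\cdot,e_i,e_j)$ satisfy
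\begin{equation}\label{eq:structure}
\begin{gathered}
\Omega_{12}=d\gamma-(\alpha+\mu)\wedge\gamma,\qquad
\Omega_{13}=d\beta-(\alpha-\mu)\wedge\beta,\\
\Omega_{14}=d\alpha-\beta\wedge\nu-\gamma\wedge\sigma,\qquad
\Omega_{23}=d\mu+\beta\wedge\nu-\gamma\wedge\sigma,\\
\Omega_{24}=d\nu+(\alpha-\mu)\wedge\nu ,
\end{gathered}
\end{equation}
and the Ricci tensor has components
\begin{equation}\label{eq:frame-ricci}
\begin{gathered}
\rho_{22}=2R_{1224},\qquad \rho_{33}=2R_{1334},\qquad \rho_{13}=R_{1314}+R_{1323},\\
\rho_{14}=R_{1414}+R_{1234}+R_{1324},\qquad \rho_{23}=R_{2323}+R_{1234}+R_{1324}.
\end{gathered}
\end{equation}
In our frame $\rho_{33}=-a$, and the other four components in \eqref{eq:frame-ricci} vanish. All connection forms vanish on $e_1$, we have $[e_1,e_j]=-He_j$, and
\begin{gather*}
\alpha=\theta^2+b\theta^3+c\theta^4,\qquad \beta=a\theta^3+b\theta^4,\qquad\gamma=\theta^4,\\
d\theta^3=\mu\wedge\theta^3+(\nu+\theta^1)\wedge\theta^4,\qquad d\theta^4=0 .
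\end{gather*}

Since $\Omega_{12}=-(\alpha+\mu)\wedge\theta^4$, the equation $\rho_{22}=0$ gives
\[
\alpha+\mu=p\,\theta^3+s\,\theta^4
\]
for some functions $p$ and $s$. Thus $\mu(e_2)=-1$, $\mu(e_3)=p-b$, $\mu(e_4)=s-c$ and $R_{1234}=-p$. By \eqref{eq:jacobi}, $R_{1414}=g(He_4,He_4)=2b$. The equations $\rho_{14}=\rho_{23}=0$ and the first Bianchi identity now yield
\[
R_{1324}=p-2b,\qquad R_{2323}=2b,\qquad R_{1423}=2p-2b .
\]
Consequently the two-form
\[
\Omega_{14}+\Omega_{23}=(dp+p\mu)\wedge\theta^3+\{ds+p(\nu+\theta^1)+2\sigma\}\wedge\theta^4
\]
takes the values $\rho_{13}=0$, $2p$ and $2p$ on the pairs $(e_1,e_3)$, $(e_2,e_3)$ and $(e_1,e_4)$. That is,
\begin{equation}\label{eq:p}
e_1p=0,\qquad e_2p=3p,\qquad e_1s=p .
\end{equation}
Next,
\[
\Omega_{13}=\{da+a(2\mu-\alpha)\}\wedge\theta^3+\{db+b(\mu-\alpha)+a(\nu+\theta^1)\}\wedge\theta^4 .
\]
Hence the equations $\rho_{13}=0$, $R_{1324}=p-2b$ and $\rho_{33}=-a$ become
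\begin{gather}
e_2a=2a,\qquad e_2b+a\,\nu(e_2)=p,\label{eq:ab}\\
e_4a=e_3b+b(p-2b)+a\{\nu(e_3)-2s+3c+\tfrac12\}.\label{eq:33}
\end{gather}
Finally, $R_{1324}=\Omega_{24}(e_1,e_3)=e_1(\nu(e_3))+a\,\nu(e_2)$. Together with \eqref{eq:ab} this gives
\begin{equation}\label{eq:nu}
e_1(\nu(e_3))=e_2b-2b .
\end{equation}

\smallskip
\emph{Step 3. The function $a$ vanishes.}
If $k$ is a function with $e_1k=0$, the relations $[e_1,e_j]=-He_j$ give
\[
e_1e_2k=0,\qquad e_1e_3k=-a\,e_2k,\qquad e_1e_4k=-b\,e_2k-e_3k .
\]
Therefore $e_1e_1e_3k=0$ and $e_1e_1e_4k=a\,e_2k$. Apply $e_1$ twice to \eqref{eq:33}. The right-hand side is annihilated, by \eqref{eq:p} and \eqref{eq:nu}. The left-hand side gives $a\,e_2a=2a^2$. Thus $a=0$.

\smallskip
\emph{Step 4. The function $b$ vanishes.}
Equations \eqref{eq:p}--\eqref{eq:33} now give
\[
e_2b=p,\qquad e_2p=3p,\qquad e_3b=2b^2-bp .
\]
Moreover $[e_2,e_3]=\nabla_{e_2}e_3-\nabla_{e_3}e_2\equiv e_3-(p-b)e_2$ modulo $e_1$. Applying this bracket to $b$ we get $bp-p^2-e_3p=2b^2-p^2$, so that $e_3p=bp-2b^2$. Applying it to $p$ we get $p^2-bp-3e_3p=e_3p-3p(p-b)$, which simplifies to
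\[
(p-b)^2+b^2=0 .
\]
Differentiation along $e_2$ gives $p(2p-b)=0$. The only common complex solution of these two equations is $p=b=0$.
\end{proof}

\section{Local structure of Bach-flat isotropic solitons}\label{se:local}

An isotropic soliton determines three disjoint open subsets of $M$:
\begin{itemize}
\item $M_1$ is the interior of the set where $H$ is a multiple of $df^2$;
\item $M_2$ is the interior of the set where $H$ vanishes on $\ker df\times\ker df$ but is not a multiple of $df^2$;
\item $M_3$ is the set where $H$ does not vanish on $\ker df\times\ker df$.
\end{itemize}
Their union is dense. On $M_1$ the field $\nabla f$ is recurrent, and on $M_1\cup M_2$ the level sets of $f$ are totally geodesic.

\begin{theorem}\label{th:main}
Let $(M,g,f)$ be a four-dimensional Bach-flat isotropic gradient Ricci soliton. Then it is steady, and it has the following local description.
\begin{enumerate}
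\item[(i)] Near each point of $M_1$ there are coordinates in which $f=u$ and
\begin{equation}\label{eq:family1}
g=2\,du\,dv+(v\,\phi_u+G)\,du^2+e^\phi(dx^2+\eps\,dy^2),
\end{equation}
where $\phi(u,x,y)$ and $G(u,x,y)$ satisfy
\begin{equation}\label{eq:family1-eq}
\Delta_0\phi=0,\qquad \Delta_0G=(e^\phi)_u-2(e^\phi)_{uu}.
\end{equation}
\item[(ii)] Near each point of $M_2$ there are coordinates, with $w\neq0$, in which $f=u$ and
\begin{equation}\label{eq:family2}
g=2\,du\,dv+2\,dw\,dy+(vL+G)\,du^2+2\Big(K-\frac{2v}{w}\Big)du\,dw .
\end{equation}
Here $L$, $K$, $G$ are functions of $(u,w,y)$, obtained from two arbitrary functions $S(u,w)$ and $T(u,y)$ by the quadratures
\begin{equation}\label{eq:family2-eq}
\begin{gathered}
L=S_w+\frac{S-T}{w},\qquad K_y=S_w-\frac{S-T}{w}-1,\\
2w\,(G/w)_{wy}=2K_{uy}+2KL_y+K_y(L-K_y)+L .
\end{gathered}
\end{equation}
\item[(iii)] Near each point of $M_3$, the metric is a deformed Riemannian extension $g_{D,\Phi}$ and $f=h\circ\pi$, where $dh\neq0$ and $h$ satisfies \eqref{eq:affine}. In particular $g$ is self-dual there.
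\end{enumerate}
If $g$ is Lorentzian, then $M=M_1$. Conversely, all the data in {\rm(i)}, {\rm(ii)} and {\rm(iii)} define Bach-flat steady isotropic gradient Ricci solitons.
\end{theorem}

\begin{proof}
The soliton is steady by Proposition \ref{prop:bach}. Since $H^2=0$ and $H\nabla f=0$, the subspace $\mathcal D=\mathbb R\nabla f+\operatorname{im}H$ is totally null at each point. It is a line exactly where $H$ is a multiple of $df^2$. This shows that $M=M_1$ in Lorentzian signature.

In all the coordinate systems below, $f=u$ and $\nabla f=\partial_v$, so that $2H=\partial_vg$. Since $\mathcal L_{\nabla f}H=\nabla_{\nabla f}H+2H^2$, we have
\begin{equation}\label{eq:affine-v}
2\nabla_{\nabla f}H=\partial_v^2g\qquad\text{whenever } H^2=0 .
\end{equation}

\smallskip
\emph{The set $M_1$.}
Choose coordinates with $u=f$ and $\partial_v=\nabla f$. Then $g(\partial_v,\cdot)=du$ and $\partial_vg$ is a multiple of $du^2$. Hence $g$ has the form \eqref{eq:line}, and the soliton equation is $\rho=-\frac12A_v\,du^2$. By \eqref{eq:line-1}, $L=A_v$ is independent of $v$ and the metrics $g_{(u)}$ are flat. After a $u$-dependent change of $(x,y)$ we may assume that $g_{(u)}=g_0$.

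Now \eqref{eq:line-2} gives $L_x=-\eps F_y$ and $L_y=F_x$. So there is a $u$-dependent vector field $V=V^1\partial_x+V^2\partial_y$ such that, for fixed $u$,
\[
2\,dV^1=L\,dx+F\,dy,\qquad 2\,dV^2=-\eps F\,dx+L\,dy .
\]
It satisfies $\mathcal L_Vg_0=L\,g_0$, and $\omega+g_0(V,\cdot)$ is closed for fixed $u$. Write this form as $\chi_x\,dx+\chi_y\,dy$ and replace $v$ by $v+\chi$. The metric becomes
\[
g=2\,du\,dv+(vL+G)\,du^2+(dx-V^1du)^2+\eps(dy-V^2du)^2
\]
for some $G(u,x,y)$. Let $\Psi_u$ be the local flow of the time-dependent field $V$. Then $\Psi_u^*g_0=e^\phi g_0$ with $\phi_u=L\circ\Psi_u$. The substitution $(x,y)=\Psi_u(\tilde x,\tilde y)$ therefore brings $g$ to the form \eqref{eq:family1}.

For any metric \eqref{eq:family1}, formulas \eqref{eq:line-1} and \eqref{eq:line-3} show that $\rho(\partial_v,\cdot)=0$ and $\rho_{ui}=0$, and that $\rho_{ij}=0$ if and only if $\Delta_0\phi=0$. In that case
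\[
2\rho_{uu}=-e^{-\phi}\{\Delta_0G+2(e^\phi)_{uu}\},\qquad 2H=\phi_u\,du^2 .
\]
So the steady soliton equation is equivalent to \eqref{eq:family1-eq}.

\smallskip
\emph{Walker coordinates on $M_2\cup M_3$.}
On this set $\mathcal D$ is a smooth field of null planes. It is parallel, by an argument from \cite{BG}. Indeed, write $\mathcal D=\spn\{\nabla f,U\}$. Then $\nabla_X\nabla f=HX\in\mathcal D$, while $g(\nabla_XU,U)=0$ and $g(\nabla_XU,\nabla f)=-g(U,HX)=0$. Thus $\nabla_XU\in\mathcal D^\perp=\mathcal D$.

As $df(\mathcal D)=0$, there are coordinates \eqref{eq:walker} with $u=f$. In them
\[
-2\rho=2H=A_v\,du^2+2C_v\,du\,dw+B_v\,dw^2,
\]
and $A_{vv}=B_{vv}=C_{vv}=0$ by \eqref{eq:affine-v}. The first line of \eqref{eq:walker-ricci} shows that $A_v+C_y$ and $C_v+B_y$ are basic. Differentiating them with respect to $v$ gives $C_{vy}=B_{vy}=0$. Hence $B_v$, $C_v$ and $B_y$ are basic. Two of the remaining equations are
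\begin{gather}
2C_{vw}-2B_{uv}+B_v(A_v-C_y+1)+C_v(B_y-C_v)=0,\label{eq:ww}\\
BC_{yy}+(A_v-C_y)_w+(B_y-C_v)_u+C_v(C_y+1)-A_yB_v=0.\label{eq:uw}
\end{gather}

\smallskip
\emph{The set $M_3$.}
Here $B_v\neq0$. By \eqref{eq:ww}, $A_v-C_y$ is basic, and hence so are $A_v$ and $C_y$. By \eqref{eq:uw}, $A_y$ is basic too. Thus $A$, $B$, $C$ are affine in $(v,y)$, which proves (iii).

\smallskip
\emph{The set $M_2$.}
Here $B_v=0$ and $C_v\neq0$, so $B=B_1y+B_0$ with $B_0$, $B_1$ basic. Changes of coordinates
\[
\tilde u=u,\qquad\tilde w=\tilde w(u,w),\qquad y=\tilde w_w\,\tilde y+\chi(u,w),\qquad v=\tilde v+\tilde w_u\,\tilde y
\]
preserve the form \eqref{eq:walker}. Choosing $\tilde w_w\neq0$ and $\chi$ with
\[
2\tilde w_{ww}+B_1\tilde w_w=0,\qquad 2\chi_w+B_1\chi+B_0=0,
\]
we arrange that $B=0$. Then \eqref{eq:ww} reads $2C_{vw}=C_v^2$, whence $C_v=-2/(w-w_0(u))$. A second change, with $\tilde w=w-w_0(u)$ and $\chi=0$, keeps $B=0$ and gives $C_v=-2/w$. The metric now has the form \eqref{eq:family2}.

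For any metric of that form, \eqref{eq:walker-ricci} reduces the steady soliton equation to
\begin{gather*}
(L+K_y)_y=0,\qquad (L-K_y)_w=\tfrac2w(K_y+1),\\
2v\big(L_{wy}+\tfrac1wL_y\big)+2G_{wy}-\tfrac2wG_y=2K_{uy}+2KL_y+K_y(L-K_y)+L .
\end{gather*}
The first equation says that $L+K_y+1=2S_w$ for a function $S(u,w)$. The second then becomes $\{w(L-K_y-1)\}_w=2S_w$, so that $w(L-K_y-1)=2S-2T$ for a function $T(u,y)$. These are the expressions for $L$ and $K_y$ in \eqref{eq:family2-eq}. Since $L_y=-T_y/w$, the coefficient of $v$ in the third equation vanishes. What remains is the equation for $G$ in \eqref{eq:family2-eq}.

\smallskip
\emph{The converse.}
We have seen that the stated conditions are equivalent to the steady soliton equation in each case. In all three cases $\nabla f$ is null, $H^2=0$, $\tau=-\tr H=0$, and the coefficients of $g$ are affine in $v$. Bach-flatness follows from \eqref{eq:affine-v} and Proposition \ref{prop:bach}.
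\end{proof}

\begin{corollary}\label{cor:lorentz}
A four-dimensional Lorentzian isotropic gradient Ricci soliton is Bach-flat if and only if $\nabla f$ is recurrent.
\end{corollary}

\begin{proof}
Necessity is contained in Theorem \ref{th:main}. If $\nabla f$ is recurrent, then $H$ is a multiple of $df^2$. Hence $\tau=4\lambda$, and $d\tau=2\lambda\,df$ gives $\lambda=\tau=0$. The metric has the form \eqref{eq:line} with $f=u$, and $A_{vv}=0$ by \eqref{eq:line-1}. Now apply \eqref{eq:affine-v} and Proposition \ref{prop:bach}.
\end{proof}

\begin{remark}\rm
Equation \eqref{eq:affine} can also be integrated on $M_3$. Since $H_{ww}\neq0$, the coordinate $w$ can be chosen so that $H_{uw}=0$, that is, $C_v=0$. The basic functions $B_v\neq0$ and $B_y$ are then arbitrary. Equations \eqref{eq:ww} and \eqref{eq:uw} give
\[
N:=A_v-C_y=2B_{uv}/B_v-1,\qquad A_y=(N_w+B_{uy})/B_v .
\]
The last equation, $2\rho_{uu}=-A_v$, becomes $2(B_vC_y)_u=B_v(2A_{wy}-A_yB_y-N)$, and determines $C_y$ by a quadrature.
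\end{remark}

\section{Half conformally flat and conformally Einstein solitons}\label{se:conformal}

The third family is self-dual, so only the first two can contain strictly Bach-flat metrics. For these we define a one-form $\zeta$ by
\[
2\zeta=\phi_{ux}\,dx+\phi_{uy}\,dy\ \ \text{in family (i)},\qquad
2\zeta=S_{ww}\,dw-\frac{T_y}{w}\,dy\ \ \text{in family (ii)}.
\]

\begin{theorem}\label{th:strict}
The solitons in families {\rm(i)} and {\rm(ii)} of Theorem \ref{th:main} satisfy
\begin{equation}\label{eq:zeta}
W(X,Y)\nabla f=(\zeta\wedge df)(X,Y)\,\nabla f .
\end{equation}
In particular $\|\zeta\|^2$ is an invariant of the soliton. Moreover:
\begin{enumerate}
\item[(a)] No open set on which $\zeta\neq0$ is conformally Einstein.
\item[(b)] The metric is strictly Bach-flat on the set where $\|\zeta\|^2\neq0$.
\item[(c)] A soliton in family {\rm(i)} is locally conformally Einstein if and only if $\zeta=0$.
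\end{enumerate}
\end{theorem}

\begin{proof}
Since $\rho=-H$ and $\tau=0$,
\begin{equation}\label{eq:weyl}
\begin{aligned}
2W(X,Y)Z={}&2R(X,Y)Z+H(Y,Z)X-H(X,Z)Y\\
&+g(Y,Z)HX-g(X,Z)HY .
\end{aligned}
\end{equation}
In family (i) we have $\nabla\partial_v=\frac12\phi_u\,du\otimes\partial_v$. Hence $W(\cdot,\cdot)\partial_v=R(\cdot,\cdot)\partial_v=\frac12(d\phi_u\wedge du)\otimes\partial_v$, which is \eqref{eq:zeta}.

In family (ii) take the null frame $e_1=\partial_v$, $e_2=\partial_y$, $e_3=\partial_w-C\partial_v$, $e_4=\partial_u-\frac12A\partial_v$. Its connection forms include $\gamma=0$ and
\[
\alpha=\tfrac12L\,du-\tfrac1w\,dw,\quad \beta=-\tfrac1w\,du,\quad \mu=\tfrac12K_y\,du,\quad \nu=\tfrac12(A_y\,du+K_y\,dw).
\]
By \eqref{eq:structure}, $\Omega_{12}=\Omega_{13}=0$ and $\Omega_{14}=\frac12(dL-\frac1wK_y\,dw)\wedge du$. Thus $R(\cdot,\cdot)e_1=\Omega_{14}\otimes e_1$, and \eqref{eq:weyl} gives
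\[
W(\cdot,\cdot)e_1=(\Omega_{14}+\tfrac12\alpha\wedge du)\otimes e_1=\tfrac12\big\{\big(dL-\tfrac1w(K_y+1)\,dw\big)\wedge du\big\}\otimes e_1 .
\]
By \eqref{eq:family2-eq} this is \eqref{eq:zeta}. That equation determines $\zeta$ modulo $df$, and $\zeta(\nabla f)=0$, so $\|\zeta\|^2$ is an invariant.

(a) Suppose that $\varphi>0$ solves \eqref{eq:CE} on an open set where $\zeta\neq0$, and put $Z=\nabla\varphi$. Then $2\nabla_XZ=\varphi HX+\kappa X$, and so
\[
2R(X,Y)Z=\varphi R(X,Y)\nabla f+X(\varphi)HY-Y(\varphi)HX+X(\kappa)Y-Y(\kappa)X .
\]
Taking the trace in $X$ gives $Y(\kappa)=H(Y,Z)$. Comparison with \eqref{eq:weyl} yields $2W(X,Y)Z=\varphi R(X,Y)\nabla f$. In both families the right-hand side is a multiple of $\nabla f$. Hence, in a null frame with $e_1=\nabla f$,
\[
W(\cdot,\cdot,Z,e_i)=0\qquad(i=1,2,3).
\]
By \eqref{eq:zeta}, the case $i=1$ gives $df(Z)=0$, so $Z=z^1e_1+z^2e_2+z^3e_3$. The other two cases give $z^2\,W(\cdot,\cdot,e_2,e_3)=z^3\,W(\cdot,\cdot,e_2,e_3)=0$. Since $W$ is trace-free,
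\[
W_{2324}=-W_{1424}=-\zeta(e_2),\qquad W_{2334}=W_{1434}=\zeta(e_3),
\]
and these do not both vanish. Therefore $z^2=z^3=0$, and $\varphi$ is locally a function of $f$.

Equation \eqref{eq:CE} now reads $2\varphi''df^2+(2\varphi'-\varphi)H=\kappa g$, and its trace gives $\kappa=0$. If $2\varphi'=\varphi$ on an open set, then $0=\varphi''=\varphi/4$ there, which is impossible. So $H=k(f)\,df^2$ on some open set. On that set $R(\cdot,\cdot)\nabla f=W(\cdot,\cdot)\nabla f=0$, contradicting $\zeta\neq0$.

(b) We have $\|\zeta\|^2=2\zeta(e_2)\zeta(e_3)$. The two-form
\[
W(\cdot,\cdot,e_1,e_4)=\zeta(e_2)\,\theta^2\wedge\theta^4+\zeta(e_3)\,\theta^3\wedge\theta^4
\]
lies in the image of $W$, and its two summands have opposite duality. Hence $W^+\neq0$ and $W^-\neq0$ where $\|\zeta\|^2\neq0$. Together with (a), this proves (b).

(c) If $\zeta=0$, then $H=k(u)\,du^2$. Any positive local solution $\varphi(u)$ of $2\varphi''+(2\varphi'-\varphi)k=0$ then solves \eqref{eq:CE}. The converse is (a).
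\end{proof}

\begin{remark}\rm
The solitons of \cite{CGGV} are defined on $T^*\Sigma$, with $f=h\circ\pi$. Where $dh\neq0$ they satisfy $H=(k\circ\pi)\,df^2$ for a function $k$ on $\Sigma$. Hence they belong to family (i), with $\eps=-1$ and $\zeta\equiv\pi^*dk$ modulo $df$. One-forms pulled back from $\Sigma$ are null, so $\|\zeta\|^2=0$. Thus no soliton in family (ii), and no soliton covered by Theorem \ref{th:strict}(b), is locally isomorphic to one of them.
\end{remark}

\section{Examples}\label{se:examples}

\subsection{Isotropic solitons with non-null $\zeta$}
In \eqref{eq:family1} take $\phi=ux$ and $G=\int_0^x(x-t)(t-2t^2)e^{ut}dt$. Then \eqref{eq:family1-eq} holds and $2\zeta=dx$. By Theorem \ref{th:strict},
\[
g=2\,du\,dv+(xv+G)\,du^2+e^{ux}(dx^2+\eps\,dy^2),\qquad f=u,
\]
is a strictly Bach-flat steady soliton on $\mathbb R^4$. It is Lorentzian for $\eps=1$. In family (ii), any $S$ and $T$ with $S_{ww}T_y\neq0$ give a strictly Bach-flat soliton whose Ricci tensor has rank two.

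\subsection{A geodesically complete soliton}
The complete solitons exhibited in \cite{CGGV} are conformally Einstein. Completeness does not force this.

\begin{proposition}\label{prop:complete}
On $\mathbb R^4$, with coordinates $(u,v,z,w)$, let
\[
\chi=\tfrac12\tanh u,\qquad N=1+\chi\cos z,\qquad A=v\,\frac{N_u}{N}+\tfrac12(\chi'-2\chi'')\,w\sin z+\cos w .
\]
Then $g=2\,du\,dv+A\,du^2+2N\,dz\,dw$ and $f=u$ define a geodesically complete, strictly Bach-flat, steady isotropic gradient Ricci soliton.
\end{proposition}

\begin{proof}
This is \eqref{eq:family1} with $\eps=-1$, $g_0=2\,dz\,dw$, $\Delta_0=2\partial_z\partial_w$ and $e^\phi=N$. Equations \eqref{eq:family1-eq} are immediate.

The form $2\zeta=-\chi'N^{-2}\sin z\,dz$ is non-zero on a dense set, so no open set is conformally Einstein. Up to constant factors, the two functions in \eqref{eq:half} are $A_{ww}=-\cos w$ and $N(A_z/N)_z$. The coefficient of $v$ in the latter is $-\chi'N(N^{-3}\sin z)_z$. Both functions are analytic and not identically zero, so no open set is half conformally flat.

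The geodesic equations are
\begin{gather*}
\ddot u=\tfrac12\phi_u\,\dot u^2,\qquad \tfrac{d}{dt}(N\dot z)=\tfrac12A_w\,\dot u^2,\\
\tfrac{d}{dt}(N\dot w)=\tfrac12A_z\,\dot u^2+N_z\,\dot z\dot w,\qquad
\tfrac{d}{dt}(\dot v+A\dot u)=\tfrac12A_u\,\dot u^2+N_u\,\dot z\dot w .
\end{gather*}
Note that $\frac12<N<\frac32$ and $|\phi_u|\le2\chi'$. By the first equation, either $\dot u\equiv0$, or $u$ is strictly monotone and $|\frac{d}{dt}\ln|\dot u||\le\chi'(u)|\dot u|$. Since $\int_{\mathbb R}\chi'=1$, the function $\dot u$ is bounded in both cases. As $A_w$ is bounded, the second equation shows that $\dot z$ is bounded on bounded intervals.

Finally, $A$, $A_z$ and $A_u$ are bounded by a constant multiple of $1+|v|+|w|$. So on a bounded interval the vector $\xi=(v,w,N\dot w,\dot v+A\dot u)$ satisfies $|\dot\xi|\le\mathrm{const}\,(1+|\xi|)$. By Gronwall's inequality it remains bounded, and every geodesic extends to all of $\mathbb R$.
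\end{proof}

\subsection{Non-isotropic solitons}
We finish by showing that, without isotropy, strict Bach-flatness puts no restriction on $\lambda$. Let $\mathcal U=\{(u,v,x,y)\in\mathbb R^4: x>|y|\}$ and $q=x^2+\eps y^2$. Put $\vartheta=\arctan(y/x)$ if $\eps=1$, and $\vartheta=\operatorname{artanh}(y/x)$ if $\eps=-1$.

\begin{theorem}\label{th:nonisotropic}
Let $\lambda\in\mathbb R$ and $\eps=\pm1$. On $\mathcal U$ set
\[
g=x^2(2\,du\,dv+v^2du^2)+xG\,du^2+dx^2+\eps\,dy^2,
\]
where
\[
\begin{array}{lll}
G=\lambda\,y\,\vartheta-\eps x/q,\quad & f=\tfrac12\lambda q\quad &\text{if }\lambda\neq0,\\[2pt]
G=xy+\tfrac16x^3, & f=\eps y &\text{if }\lambda=0 .
\end{array}
\]
Then $(\mathcal U,g,f)$ is a strictly Bach-flat non-isotropic gradient Ricci soliton with soliton constant $\lambda$.
\end{theorem}

\begin{proof}
Put $E=G/x$ and $g_1=x^{-2}g_0$. The metric
\[
\hat g=x^{-2}g=2\,du\,dv+(v^2+E)\,du^2+g_1
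\]
has the form \eqref{eq:line}. By \eqref{eq:line-1} and \eqref{eq:line-3}, $\hat\rho=\hat g-2g_1-\frac12x^2(\Delta_0E)\,du^2$.

The local solutions of $\Hes^{g_1}_\psi=\psi\,g_1$ are the functions $P/x$ with $P=c_0+c_1y+c_2q$. Indeed, these functions solve the equation, and a solution is determined by its one-jet at a point. Let $\mathcal E=x\partial_x+y\partial_y$. For $\varphi=P/x$ with constant $c_i$, one has $\widehat{\Hes}_\varphi=\varphi\,g_1+\frac12g_1(dE,d\varphi)\,du^2$, and therefore
\begin{equation}\label{eq:hat}
2\,\widehat{\Hes}_\varphi+\varphi\hat\rho=\varphi\,\hat g+\{\eps c_1G_y+2c_2(\mathcal EG-G)-\tfrac12P\Delta_0G\}\,du^2 .
\end{equation}
For $P=1$ we have $g=\varphi^{-2}\hat g$, $\hat\Delta\varphi=2\varphi$ and $\hat g(d\varphi,d\varphi)=\varphi^2$. So \eqref{eq:conf-ricci} gives
\[
\rho=-\tfrac12x(\Delta_0G)\,du^2 .
\]

\smallskip
\emph{The soliton equation.}
Let $\lambda\neq0$. Both $\vartheta$ and $\vartheta_y=x/q$ are annihilated by $\Delta_0$, and they are homogeneous of degrees $0$ and $-1$. Hence
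\[
\Delta_0G=2\lambda\eps x/q=\lambda(\mathcal EG-G).
\]
Since $\nabla f=\lambda\mathcal E$, we get $H=\frac\lambda2\mathcal L_{\mathcal E}g=\lambda g+\frac\lambda2x(\mathcal EG-G)\,du^2=\lambda g-\rho$. Also $\|\nabla f\|^2=\lambda^2q\neq0$.

If $\lambda=0$, then $\nabla f=\partial_y$ and $\Delta_0G=x=G_y$. So $H=\frac12xG_y\,du^2=-\rho$ and $\|\nabla f\|^2=\eps$.

\smallskip
\emph{The Bach tensor.}
In both cases $\tau=0$ and the Ricci operator has square zero. Thus \eqref{eq:bach-soliton} becomes $2\bach=\nabla_{\nabla f}\rho+2\lambda\rho=\mathcal L_{\nabla f}\rho$. This vanishes, because $\rho=-\lambda\eps(x^2/q)\,du^2$ if $\lambda\neq0$ and $\rho=-\frac12x^2du^2$ if $\lambda=0$.

\smallskip
\emph{The conformally Einstein equation.}
Let $\varphi$ be a local solution of \eqref{eq:CE} for $\hat g$. The components $(v,v)$ and $(v,i)$ give $\varphi=k(u)v+\psi(u,x,y)$. The component $(u,v)$ gives $\kappa=2k'-2kv+\varphi$. The components $(i,j)$ then read $\Hes^{g_1}_\psi=(\psi+k')g_1$. Hence $\psi+k'=P/x$, where the $c_i$ may now depend on $u$.

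The components $(u,i)$ read $\partial_i(\psi_u-\frac12kE)=0$, so that $kG=2P_u+j(u)\,x$ for some function $j$. On no open set is $G$ a polynomial of degree at most two, so $k=0$. Since $1,x,y,q$ are linearly independent, the $c_i$ are constant. By \eqref{eq:hat}, the remaining equation is
\[
P\Delta_0G=2\eps c_1G_y+4c_2(\mathcal EG-G).
\]
If $\lambda\neq0$, all terms are rational functions except the summand $2\eps c_1\lambda\vartheta$ coming from $G_y$. Hence $c_1=0$, and then $\lambda(c_0+c_2q)=4c_2$ gives $c_2=c_0=0$. If $\lambda=0$, the coefficients of $xy^2$, $xy$ and $x$ give in turn $c_2=0$, $c_1=0$ and $c_0=0$. In both cases $\varphi=0$, so no open set is conformally Einstein.

\smallskip
\emph{Half conformal flatness.}
Only $\eps=-1$ remains to be considered. For $\hat g$, the functions \eqref{eq:half} equal $-X_\pm^2G/(2x)$. If $\lambda=0$, then $X_\pm^2G=x\pm2$. If $\lambda\neq0$, then $X_\pm^2G$ is the sum of $4(x\pm y)^{-3}$ and a function homogeneous of degree $-1$. These analytic functions do not vanish on any open set, which completes the proof.
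\end{proof}

\end{document}
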